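# HIDDEN ROADS AND A COUNTEREXAMPLE WITH INDEPENDENT BOXES FOR RANDOM WALKS IN RANDOM ENVIRONMENTS

Claude

*Autonomous unpublished manuscript*

For all $d\ge2$ and $m\ge2$, we construct a stationary, uniformly elliptic environment on $\mathbb Z^d$ in which the random walk has each of two opposite nonzero velocities with positive probability. Any $m$ sites of the environment are independent, and so are any $m$ boxes of side $n$ whose distances exceed a fixed power of $n$. The covariances that decay polynomially in the counterexample of Bramson, Zeitouni and Zerner, for $d\ge3$, can thus be made to vanish at large distances, even in the plane.

**1. Introduction.** Let $d\ge 2$. An *environment* $\omega$ assigns to each $x\in\mathbb Z^d$ a probability vector $(\omega(x,x+e))_e$, indexed by $e\in\{\pm e_1,\dots,\pm e_d\}$. We write $P^x_\omega$ for the law of the Markov chain $(X_n)_{n\ge0}$ that starts at $x$ and has these transition probabilities. The environment is sampled under a measure $\mathbb P$, with expectation $\mathbb E$. It is *uniformly elliptic* if its entries are bounded below by a positive constant. The directional *0–1 law* is the statement
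$$\mathbb E\big[P^0_\omega[X_n\cdot\ell\to\infty]\big]\in\{0,1\}\qquad\text{for all }\ell\in\mathbb R^d\setminus\{0\}.\tag{1}$$

The question of its validity goes back to Kalikow [9]. For elliptic i.i.d. environments, (1) was proved by Zerner and Merkl [13] when $d=2$. Two recent preprints treat $d\ge3$: [10] covers elliptic i.i.d. environments, and [11] covers stationary, uniformly elliptic environments with a finite range of dependence.

Ergodicity alone does not imply (1). The first counterexamples [12, 13] were not uniformly elliptic. To describe the later ones, let $G\subset\mathbb Z^d$ be finite and set
$$\operatorname{Cov}(G,s)=\sup|\operatorname{cov}(f,g)|,$$
where $f$ and $g$ range over functions of $\omega|_G$ and $\omega|_{G+s}$, respectively, that are bounded by 1. The environment is *polynomially mixing of order $\gamma$* if $\operatorname{Cov}(G,s)=O(|s|^{-\gamma})$ for every finite $G$.

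Bramson, Zeitouni and Zerner ([2], Theorem 3) found, for $d\ge3$, a uniformly elliptic, polynomially mixing environment in which the walk can escape at linear speed in two opposite directions. Their order is $1/13$, and $G$ may grow like a small power of $|s|$ ([2], Lemma A.5). In their Open Problem 2, they asked whether the theorem holds for $d=2$, and which mixing assumptions imply (1). Heil [5] then constructed a planar counterexample to (1) that is mixing and arbitrarily close to simple random walk. His theorem gives neither a rate of mixing nor a positive speed.

We show that decay of covariances can be replaced by exact independence, in the following sense. Distances are taken in the maximum norm $|\cdot|$.

DEFINITION 1. A random field on $\mathbb Z^d$ is *$(m,K)$-independent* if

(i) its values at any $m$ distinct sites are independent;

(ii) for every $n\ge2$, its restrictions to any $m$ sets of diameter at most $n$, with pairwise distances greater than $n^K$, are independent.

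THEOREM 1. *For all $d\ge2$ and $m\ge2$, there is $K<\infty$ with the following property. For every $\varepsilon\in(0,1)$, there is an $(m,K)$-independent environment $\omega$ on $\mathbb Z^d$, which is a factor of an i.i.d. field, such that $|2d\,\omega(x,x+e)-1|\le\varepsilon$ for all $x$ and $e$, and such that $\mathbb P$-a.s., with $v=\varepsilon/d$,*
$$P^0_\omega\Big[\lim_{n\to\infty}\frac{X_n}n=ve_1\Big]>0\qquad\text{and}\qquad P^0_\omega\Big[\lim_{n\to\infty}\frac{X_n}n=-ve_1\Big]>0.\tag{2}$$

Here, a factor is an image under a measurable map that commutes with translations. In particular, $\omega$ is stationary and mixing. The next statement is immediate.

COROLLARY 2. *For every $d\ge2$, there are $\nu>0$ and a stationary, uniformly elliptic environment satisfying* (2), *such that $\operatorname{Cov}(G,s)=0$ whenever $|s|$ is large and $\operatorname{diam}G\le|s|^\nu$.*

Thus Theorem 3 of [2] holds with every order of mixing at once, and with limiting velocities in place of lower bounds on the speed. It also holds for $d=2$, which answers the first question in Open Problem 2. As for the second question, no rate of decay of $\operatorname{Cov}(G,s)$ for fixed $G$ implies (1), even when combined with $m$-wise independence. By [11], the distance $n^K$ cannot be replaced by a constant when $d\ge3$. Our $K$ is very large, and we have not tried to optimize it.

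We now describe the proof. The walk is carried by roads of levels $k$, which become wider and rarer as $k$ grows. Each road has two lanes with opposite directions. Guiding the walk along widening channels is the idea of [2]. Systems of ever larger roads that feed into one another come from Häggström and Mester [4], and two-way roads with a drift toward the middle of each lane come from [5]. Our roads are almost parallel to $e_1$, which is why the velocities exist.

The new task is to make the roads undetectable from a few distant boxes. We first bend each road randomly and surround it with sparse noise, whose correlations cancel those of the road exactly, up to a prescribed order $M$. This hides the road from any $M$ sites. We then pass the resulting field down through a hierarchy of nets, preserving $M$-wise independence at each generation. At a suitable generation, $m$ boxes have at most $M$ ancestors, and so the road is hidden from them as well. The price is a collection of spurious patches, of many sizes, that obstruct the lanes. We keep the transversal drift so weak that the walk diffuses around them.

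A related phenomenon was found by Benjamini, Gurel-Gurevich and Peled [1]: $M$-wise independent percolation can have infinite clusters at any positive density. We do not use their construction, because we need stationarity and polynomial bounds on ranges of dependence.

Section 2 hides a single road, and Section 3 lays out roads at all levels. In Section 4 we introduce the nets and define $\omega$. Section 5 controls the walk over one block of time, and Section 6 proves Theorem 1. Section 7 lists open problems. The independence properties of $\omega$ are verified in the Appendix.

The following notation is used throughout. We write $x=(\bar x,x_d)$, with $\bar x\in\mathbb Z^{d-1}$; "above" and "below" refer to $x_d$. The closed ball in $\mathbb Z^d$ is $B(x,r)$, and $B(r)=B(0,r)$. A field is *$r$-dependent* if its restrictions to any two sets at distance greater than $r$ are independent.

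Our alphabet is $\Sigma=\{0\}\cup\{\pm1\}^2$. For $0<\delta\le1/5$, the law $\mu_\delta$ on $\Sigma$ gives mass $\delta$ to each nonzero symbol. A family of variables is *$j$-wise $\mu_\delta$* if any $j$ or fewer of them are i.i.d. with this law. A random set $S$ is *$p$-sparse* if $\mathbb P[A\subset S]\le p^{\#A}$ for all finite $A$. A union of independent $p_i$-sparse sets is $(\sum_ip_i)$-sparse, as one sees by summing over the ways of assigning the points of $A$ to the sets.

**2. Hiding one road.** It is important that the exponent in the next result does not depend on $N$, $\delta$ or the pattern $\pi$.

PROPOSITION 3. *For each $j\ge0$, there is $\gamma_j<\infty$, depending only on $j$ and $d$, such that the following holds. Let $N\ge5$ and $0\le\rho\le N$ be integers, let $1/N\le\delta\le1/5$, and let $\pi:\{-\rho,\dots,\rho\}\to\Sigma$. There are a random function $F:\mathbb Z^{d-1}\to\mathbb Z$ and a random field $\xi:\mathbb Z^d\to\Sigma$ such that*

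(a) *$|F|+\rho\le N^{\gamma_j}$ and $|F(\bar x)-F(\bar y)|\le j(1+|\bar x-\bar y|/N)$ for all $\bar x,\bar y$;*

(b) *$\xi(x)=\pi(x_d-F(\bar x))$ on the set $\Gamma=\{x:|x_d-F(\bar x)|\le\rho\}$;*

(c) *$\xi$ is $j$-wise $\mu_\delta$;*

(d) *$\{x\notin\Gamma:\xi(x)\ne0\}$ is $8\delta$-sparse.*

PROOF. Write $\mu=\mu_\delta$. We use induction on $j$, and prove in addition that, for a deterministic integer $W\in[N,N^{\gamma_j}]$,

(e) $\Gamma\subset S=\{x:|x_d|\le W\}$, and the values of $\xi$ off $S$ are i.i.d. with law $\mu$ and independent of $\xi|_S$;

(f) $\xi|_A$ and $\xi|_{A'}$ are independent whenever the projections of $A$ and $A'$ to $\mathbb Z^{d-1}$ are at distance greater than $W$.

For $j=0$, take $F=0$ and $W=N$, and let $\xi$ be i.i.d. off $\Gamma$. Now suppose that $(F,\xi,W)$ has been constructed for $j-1$. Set
$$r=(j+3)W,\qquad \Delta=j(2r+1)^{dj},\qquad H=j2^d(2W+1)\Delta N^j,\qquad T=dHN.$$
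All random variables introduced below are independent of each other and of $(F,\xi)$.

We first bend the road. Place uniform $[0,H]$ variables at the points of $T\mathbb Z^{d-1}$, let $g$ be their multilinear interpolation, and set $J=\lfloor g\rfloor$. Then
$$|J(\bar x)-J(\bar y)|\le1+|\bar x-\bar y|/N.\tag{3}$$
Define
$$F'=F+J,\qquad\xi'(x)=\xi(\bar x,x_d-J(\bar x)),\qquad S'=\{x:|x_d-J(\bar x)|\le W\}.$$
One of the interpolation weights at $\bar x$ is at least $2^{1-d}$, so $g(\bar x)$ has density at most $2^{d-1}/H$. Hence, for each set $A$ of $j$ sites,
$$\mathbb P[A\cap S'\ne\varnothing]\le \frac{j(2W+1)2^{d-1}}H=\frac1{2\Delta N^j}.\tag{4}$$

Let $\nu_A$ be the law of $\xi'|_A$. Given $J$, the field $\xi'$ is $(j-1)$-wise $\mu$. So $\nu_A$ and $\mu^A$ have the same marginals on proper subsets of $A$.

Moreover, the conditional law of $\xi'|_A$ given $J$ equals $\mu^A$ in two cases. The first is $A\not\subset S'$, by (e). The second is that the projection of $A$ has diameter greater than $jW$, because $A$ then splits into two nonempty parts to which (f) applies. If neither case occurs, (3) shows that $A$ belongs to the deterministic family
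$$\mathcal A=\{A\subset\{x:|x_d|\le H+W\}:\ \#A=j,\ \operatorname{diam}A\le r\}.$$
Consequently, $\nu_A=\mu^A$ for $A\notin\mathcal A$, while for $A\in\mathcal A$,
$$|\nu_A(s)-\mu^A(s)|\le\frac1{2\Delta N^j},\qquad s\in\Sigma^A.\tag{5}$$

We next cancel these errors. Give each $A\in\mathcal A$ a uniform $[0,1]$ mark. Call $A$ *selected* if $A\cap S'=\varnothing$ and its mark is the largest among the members of $\mathcal A$ that meet $A$. Selected sets are disjoint. At most $\Delta$ members of $\mathcal A$ meet $A$, so by (4) the probability $q_A$ that $A$ is selected is at least $1/(2\Delta)$. Set
$$\lambda_A=\mu^A-q_A^{-1}(\nu_A-\mu^A).$$
Every atom of $\mu^A$ has mass at least $N^{-j}$. By (5), $\lambda_A$ is therefore a probability measure with $\lambda_A\le2\mu^A$. Its proper marginals are those of $\mu^A$. Attach a sample of $\lambda_A$ to each $A\in\mathcal A$, and obtain $\xi''$ from $\xi'$ by substituting these samples on the selected sets.

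We claim that $(F',\xi'')$ has the required properties, with $W''=2T+4r$. Let $\mathcal G$ be generated by $J$ and the marks.

For (c), let $\#A=j$ and condition on $\mathcal G$. If $A$ is not selected, it meets each selected set in a proper subset of that set. The values on such a subset are i.i.d. with law $\mu$ and independent of the other values on $A$, both before the substitution [by (e)] and after it. So the conditional law on $A$ is unchanged. If $A$ is selected, the conditional law changes from $\mu^A$ to $\lambda_A$. The law of $\xi''|_A$ is thus $\nu_A=\mu^A$ for $A\notin\mathcal A$, and
$$\nu_A+q_A(\lambda_A-\mu^A)=\mu^A$$
for $A\in\mathcal A$.

For (d), condition again on $\mathcal G$. Any $i\ge1$ given sites of a selected set are all nonzero with probability at most $2(4\delta)^i\le(8\delta)^i$. The samples are independent of each other and of $(F,\xi)$, and the induction hypothesis applies to the sites outside the selected sets. Multiplying the bounds gives (d).

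Property (b) holds because nothing in $S'$ was replaced. Property (e) holds conditionally on $\mathcal G$, since $W''\ge H+W$. The conditional law outside the new slab does not depend on $\mathcal G$, so (e) also holds unconditionally.

For (f), note that $\xi''(x)$ is determined by the column of $\xi$ over $\bar x$, by the marks and samples of sets contained in $B(x,2r)$, and by the interpolation variables within distance $T+r$ of $\bar x$. For two sets whose projections are more than $W''$ apart, these data are independent.

Finally, $W''$ is at most a power of $W$ that depends only on $j$ and $d$. Together with (3), this gives (a). □

**3. Roads at all levels.** We first fix the scales. Set
$$M=5^dm,\qquad n_i=2^{(2M)^i}\quad(i\ge0),$$
so that $n_{i+1}=n_i^{2M}$ and $2M\ge100$. Choose integers $t\ge4$, $b$ and $a\ge1$, in this order, with
$$(2M)^{t-4}\ge\gamma_M,\qquad b=3d(2M)^{t+2},\qquad(2M)^a\ge b+2^a.$$
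Define
$$\alpha_k=1/n_{k+1},\qquad h_k=n_{k+3},\qquad w_k=20h_k,\qquad L_k=n_{k+t+1},\qquad R_k=L_k^2.$$
Roads of level $k$ will have transversal drift of order $\alpha_k$, slope about $\pm1/h_k$, width $4w_k$ and spacing about $L_k$. The *levels* are the integers $k>a$, and different levels use independent randomness. We also need the densities
$$\delta_{k,i}=n_i^{-b}\,2^{-2^kM^i},\qquad0\le i\le k-a.$$
They satisfy $\delta_{k,k-a}=n_{k-a}^{-b-2^a}\ge1/n_k$ and, for $1\le i\le k-a$,
$$16\,\delta_{k,i}\big((3n_i)^d/\delta_{k,i-1}\big)^M=16(3n_i)^{dM}n_i^{-b/2}\le1.\tag{6}$$

The cross section of a road is the odd function $\pi_k$ on $\{-2w_k,\dots,2w_k\}$ given by
$$\pi_k(u)=\begin{cases}((-1)^k,1),&0<u\le w_k,\\((-1)^k,-1),&w_k<u\le2w_k.\end{cases}$$
Apply Proposition 3 with $j=M$, $N=n_{k+4}$, $\delta=\delta_{k,k-a}$, $\rho=2w_k$ and $\pi=\pi_k$. Let $(F^{(i)},\xi^{(i)})$, $i\in\mathbb Z$, be independent copies of the resulting pair. By the choice of $t$, we have $|F^{(i)}|+2w_k\le n_{k+t}$.

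We stack and tilt these copies. Let $O$ be independent and uniform on $\{0,\dots,L_k-1\}$. For $x\in\mathbb Z^d$, write
$$x_d-\lfloor(-1)^kx_1/h_k\rfloor-O=iL_k+u,\qquad-L_k/2<u\le L_k/2,$$
and give $x$ the symbol $\xi^{(i)}(\bar x,u)$. The *roads* of this field are the sets $\{x:|x_d-F_i(\bar x)|\le2w_k\}$, with *heights*
$$F_i(\bar x)=F^{(i)}(\bar x)+\lfloor(-1)^kx_1/h_k\rfloor+O+iL_k.$$
We call the field, together with its heights, a *template*. The heights satisfy
$$\Big|F_i(\bar x)-F_i(\bar y)-(-1)^k\frac{x_1-y_1}{h_k}\Big|\le M+1+\frac{M|\bar x-\bar y|}{n_{k+4}},\tag{7}$$
$$L_k/2\le F_{i+1}-F_i\le2L_k.\tag{8}$$

The parts of a road strictly above and strictly below its height $F_i$ are its *lanes*. The upper lane has *center* $F_i+w_k$ and *direction* $(-1)^k$. The lower lane has center $F_i-w_k$ and the opposite direction. On a lane, the first coordinate of the symbol is the direction. Off the center, the second coordinate points toward the center.

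To obtain a finite range of dependence, attach to each $z\in\mathbb Z^d$ an independent template and an independent uniform mark. Let $z_k(x)$ be the site of $B(x,L_{k+2})$ with the largest mark. Define $\xi_k(x)$ to be the symbol at $x-z_k(x)$ in the template of $z_k(x)$. We say that $x$ is on a road, or lane, of level $k$ if $x-z_k(x)$ is on one in that template. Let $\Gamma_k$ be the set of sites on roads of level $k$.

The field $\xi_k$ is a $2L_{k+2}$-dependent factor of an i.i.d. field. By conditioning on the marks and offsets, we see that it is $M$-wise $\mu_{\delta_{k,k-a}}$, and that $\{x\notin\Gamma_k:\xi_k(x)\ne0\}$ is $8\delta_{k,k-a}$-sparse.

LEMMA 4. *Almost surely, for all large $k$, the function $z_k$ is constant on $B(R_{k+1})$, and $\Gamma_k\cap B(2R_{k-1})=\varnothing$.*

PROOF. The first assertion holds if the largest mark in $B(L_{k+2}+R_{k+1})$ lies in $B(L_{k+2}-R_{k+1})$. This fails with probability at most $2dR_{k+1}/L_{k+2}$.

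Condition on marks for which it holds. Since $|F^{(i)}|+2w_k\le R_{k-1}$, a road can meet $B(2R_{k-1})$ only if the relevant offset lies in a given set of at most $9R_{k-1}$ values. This has probability at most $9R_{k-1}/L_k$. Both bounds are summable, and Borel–Cantelli applies. □

**4. Passing from sites to boxes.** An *$r$-net* is a subset of $\mathbb Z^d$ whose points are more than $r$ apart and which comes within distance $r$ of every site.

We need nets with a polynomial range of dependence, and obtain them from the following theorem. There is a 1-dependent process $\chi:\mathbb Z\to\{1,2,3,4\}$, with $\chi(i)\ne\chi(i+1)$ for all $i$, which is a factor of an i.i.d. process. The process is due to Holroyd and Liggett [7], and the factor representation is Theorem 1 of Holroyd [6]. The passage from colorings to nets uses standard color reduction; compare [3, 7, 8].

LEMMA 5. *For each integer $r\ge2$, there is a random $r$-net whose indicator is an $r^{9d}$-dependent factor of an i.i.d. field.*

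PROOF. For each $z\in B(r)\setminus\{0\}$, put independent copies of $\chi$ on the cosets of $\mathbb Zz$, independently for different $z$. This gives $r$-dependent factors $\chi_z$ with $\chi_z(x)\ne\chi_z(x+z)$.

Let $q=(2r+1)^d$. Starting from the empty graph on $\mathbb Z^d$, add the edges $\{x,x+z\}$ for one $z$ at a time. We maintain a proper coloring with colors $1,\dots,q$, initially constant. When $z$ is added, pairing the old color with $\chi_z$ gives a proper coloring with colors $1,\dots,4q$. For $c=q+1,\dots,4q$ in turn, let each site of color $c$ take the least color absent from its neighbors. All degrees are less than $q$, so this restores a proper $q$-coloring.

When all edges are present, go through the $q$ colors in order, and accept each site that has no previously accepted neighbor. The accepted sites form an $r$-net. We used at most $4q^2$ rounds, each of range $r$. The range of dependence is therefore at most $(8q^2+1)r\le r^{9d}$. □

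The next lemma lets a nonzero symbol be copied to many sites. The related question of how likely $M$-wise independent bits can be to all equal 1 is studied in [1].

LEMMA 6. *Let $p\ge1$ be an integer, and let $\delta,\delta'\in(0,1/5]$ satisfy $16\delta'(p/\delta)^M\le1$. There is a law $Q\le2\mu_\delta^p$ on $\Sigma^p$ with the following property. Draw $s$ from $\mu_{\delta'}$. Output $(s,\dots,s)$ if $s\ne0$, and an independent sample of $Q$ if $s=0$. Then the output is $M$-wise $\mu_\delta$.*

PROOF. For $s\ne0$ and $A\subset\{1,\dots,p\}$, set
$$\phi_{s,A}(y)=\prod_{i\in A}(\delta^{-1}\mathbf 1_{y_i=s}-1).$$
Each factor has mean zero under $\mu_\delta$. With respect to $\mu_\delta^p$, the point mass at $(s,\dots,s)$ has density $\sum_A\phi_{s,A}$. Let
$$g=\sum_{s\ne0}\ \sum_{1\le\#A\le M}\phi_{s,A}.$$
Then $g$ has mean zero and $|g|\le8(p/\delta)^M$. So $1-\delta'g/(1-4\delta')$ is a probability density with values in $[0,2]$, and we take it as the density of $Q$. The output has density
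$$1+\delta'\sum_{s\ne0}\ \sum_{\#A>M}\phi_{s,A}.$$
Each term of the sum vanishes when all but at most $M$ coordinates are integrated out. □

Fix a level $k$. Let $Z_{k,0}=\mathbb Z^d$. For $1\le i\le k-a$, let $Z_{k,i}$ be an $n_i$-net from Lemma 5. These nets are independent of each other and of the templates and marks. The *parent* of a point of $Z_{k,i-1}$ is the nearest point of $Z_{k,i}$, with ties broken lexicographically.

A point of $Z_{k,i}$ has at most $(3n_i)^d$ children. The ancestor in $Z_{k,i}$ of a site $x$ is within distance $2n_i$ of $x$. We write $x^k$ for the ancestor in $Z_{k,k-a}$, so that
$$|x^k-x|\le n_k.\tag{9}$$

We define symbols $\tau_{k,i}$ on $Z_{k,i}$ by descending induction. Let $\tau_{k,k-a}$ be the restriction of $\xi_k$. For $i\ge1$, the children of $z\in Z_{k,i}$, if any, receive in lexicographic order the output of Lemma 6, with $s=\tau_{k,i}(z)$, $\delta'=\delta_{k,i}$ and $\delta=\delta_{k,i-1}$. The lemma applies by (6). The sample of $Q$ is generated from a new independent uniform variable $U_{k,i}(z)$.

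Any $M$ points have at most $M$ parents. By induction, therefore,
$$\text{given the nets, }\tau_{k,i}\text{ is }M\text{-wise }\mu_{\delta_{k,i}}.\tag{10}$$
Set $\zeta_k=\tau_{k,0}$. Nonzero symbols are inherited, so $\zeta_k(x)=\xi_k(x^k)$ whenever $\xi_k(x^k)\ne0$.

We can now define the environment. Since $\sum_k\delta_{k,0}<\infty$, a.s. each site $x$ has only finitely many levels with $\zeta_k(x)\ne0$. If there are none, set $\sigma(x)=0$. Otherwise, let $k$ be the largest one, write $\zeta_k(x)=(s_1,s_2)$, and set
$$\sigma(x)=s_1e_1+\alpha_ks_2e_d.$$
Let
$$\omega(x,x+e)=\frac{1+\varepsilon\,\sigma(x)\cdot e}{2d}.\tag{11}$$
The drift at $x$ is $v\sigma(x)$, where $v=\varepsilon/d$.

It remains to control the nonzero symbols that do not come from roads. Call $z\in Z_{k,i}$ a *$(k,i)$-seed* if $\tau_{k,i}(z)\ne0$ and either $i<k-a$ and the parent of $z$ has symbol 0, or $i=k-a$ and $z\notin\Gamma_k$. By considering the oldest ancestor of $x$ with a nonzero symbol, we obtain
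$$\zeta_k(x)\ne0,\ x^k\notin\Gamma_k\quad\Longrightarrow\quad B(x,2n_i)\text{ contains a }(k,i)\text{-seed for some }i.\tag{12}$$
Set $\Lambda_k=(2M)^{2k}$ and $r_{k,i}=n_i^2\Lambda_k^4$.

LEMMA 7. *Almost surely, the following statements hold.*

(i) *For all large $i$, the ball $B(2R_{i+1})$ contains no $(j,i)$-seed, for any $j$.*

(ii) *For all large $k$, all $0\le i<k$ and all $x\in B(R_{k+1})$, fewer than $\Lambda_k$ sites of $B(x,2r_{k,i})$ are $(j,i)$-seeds for some $j\ge k$.*

PROOF. The set of $(j,i)$-seeds is $8\delta_{j,i}$-sparse. For $i=j-a$, this follows from Section 3. For $i<j-a$, condition on the nets and on $\tau_{j,i+1}$, group the given sites by their parents, and use $Q\le2\mu_\delta^p$. Since the levels are independent, the union of these sets over $j\ge k$ is $16n_i^{-b}2^{-2^k}$-sparse.

We have $R_{i+1}^d=n_i^{2b/3}$. So the assertion in (i) fails for a given $i$ with probability $O(n_i^{-b/3})$, which is summable.

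For fixed $k$, $i$ and $x$, the assertion in (ii) fails with probability at most
$$\big((5r_{k,i})^d\,16n_i^{-b}2^{-2^k}\big)^{\Lambda_k}\le\big(16\cdot5^d\Lambda_k^{4d}2^{-2^k}\big)^{\Lambda_k}\le2^{-\Lambda_k},$$
if $k$ is large. There are at most $k(3R_{k+1})^d=2^{O((2M)^k)}$ pairs $(i,x)$. Borel–Cantelli completes the proof. □

**5. The walk during one block of time.** From now until the proof of Theorem 1, fix a realization for which Lemmas 4 and 7 hold. The meaning of "large $k$" may depend on this realization and on $\varepsilon$.

Call $y\in B(R_{k+1}/2)$ *$k$-covered* if every $x\in B(y,h_k)$ satisfies one of the following:

(A) $x^{k+1}$ is on a lane of level $k+1$;

(B) $x^{k+1}\notin\Gamma_{k+1}$, and $x^k$ is on a lane of level $k$.

The *signal* at $x$ is $\xi_{k+1}(x^{k+1})$ in case (A), and $\xi_k(x^k)$ in case (B). It determines $\sigma(x)$ unless a higher level has a nonzero symbol at $x$. The next lemma says that the walk obeys the signals in spite of such sites.

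LEMMA 8. *Let $k$ be large, $h=h_k$, and let $y$ be $k$-covered. There is an event, determined by the first $h$ steps and of $P^y_\omega$-probability at least $1-e^{-n_k}$, on which the following holds for $s=\pm1$.*

(i) *If all signals in $B(y,h)$ have first coordinate $s$, then $|\bar X_h-\bar y-svh\bar e_1|\le3h/k$.*

(ii) *If all signals in $B(y,h)$ have second coordinate $s$, then $s(X_h-y)\cdot e_d\ge h^{2/3}$.*

PROOF. Let $\mathcal D$ be the set of $x\in B(y,h)$ such that $\zeta_j(x)\ne0$ for some $j$ greater than the level of the signal at $x$. For such $x$ and $j$, we have $x^j\notin\Gamma_j$. If $j=k+1$, this is part of (B). If $j\ge k+2$, it follows from Lemma 4, because $|x^j|\le R_{k+1}+n_j\le2R_{j-1}$.

By (12), $x$ is then within distance $2n_i$ of a $(j,i)$-seed. Lemma 7(i) excludes $i\ge k$. Hence $\mathcal D\subset\bigcup_{i<k}\mathcal D_i$, where $\mathcal D_i$ is the union of the balls of radius $2n_i$ around the $(j,i)$-seeds with $j\ge k$. Note also that
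$$|\sigma\cdot e_d|\le\alpha_k\ \text{ on }B(y,h),\qquad|\sigma\cdot e_d|\le\alpha_{k+1}\ \text{ on }\mathcal D.\tag{13}$$
We may set $\sigma=0$ outside $B(y,h)$, since this does not affect the first $h$ steps.

We bound the time spent in $\mathcal D$ by using the coordinate $Y_n=X_n\cdot e_d$. Let $r\le n_{k+1}$, and start the walk anywhere. By (13), the expectation of $|Y_r-Y_0|$ is at most $\sqrt r+\alpha_kr\le2\sqrt r$. For $c\in\mathbb Z$, the conditional mean increment of $|Y_n-c|$ equals $1/d$ when $Y_n=c$, and is at least $-\alpha_k$ otherwise. Summing over $n<r$ shows that the expected number of times $n<r$ with $Y_n=c$ is at most $3d\sqrt r$.

Take $r=r_{k,i}$, which is at most $n_{k+1}$ for $i<k$, and start at $x\in B(R_{k+1})$. By Lemma 7(ii), the last coordinate takes at most $5n_i\Lambda_k$ values on $\mathcal D_i\cap B(x,r)$. The expected number of visits to $\mathcal D_i$ before time $r$ is therefore at most
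$$15d\,n_i\Lambda_k\sqrt r=15d\,r/\Lambda_k.$$
Apply the Markov property at multiples of $r_{k,i}$, and then sum over $i<k$. From any site of $B(y,h)$, the expected number of visits to $\mathcal D$ before time $n_{k+1}$ is at most
$$30dk\,n_{k+1}/\Lambda_k\le n_{k+1}/(2k).$$

Divide $[0,h)$ into $h/n_{k+1}\ge n_{k+2}$ intervals of length $n_{k+1}$. The fraction of each interval spent in $\mathcal D$ lies in $[0,1]$, and its conditional mean given the past is at most $1/(2k)$. By Azuma's inequality,
$$\#\{n<h:X_n\in\mathcal D\}\le h/k\tag{14}$$
except with probability $\exp(-n_{k+2}/(8k^2))$. Azuma's inequality in each coordinate also gives
$$\Big|X_h-y-v\sum_{n<h}\sigma(X_n)\Big|\le h^{2/3}\tag{15}$$
except with probability $2d\exp(-h^{1/3}/8)$. These two probabilities sum to less than $e^{-n_k}$.

Assume (14) and (15). In (i), the error is at most $2vh/k+h^{2/3}\le3h/k$. In (ii), we have $s\sigma\cdot e_d\ge\alpha_{k+1}$ on $B(y,h)\setminus\mathcal D$. By (13),
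$$s(X_h-y)\cdot e_d\ge v\alpha_{k+1}h(1-2/k)-h^{2/3}\ge h^{2/3},$$
where we used $\alpha_{k+1}=h^{-1/(2M)}$. □

**6. Changing roads.** For $s=\pm1$, call $y$ a *$(k,s)$-site* if $y\in B(R_k/2)$ and $y$ is within vertical distance $6h_k$ of the center of a lane of level $k$ and direction $s$. By Lemma 4 and (8), such sites exist for both signs when $k$ is large.

PROPOSITION 9. *Let $k$ be large, and start the walk at a $(k,s)$-site. There is a stopping time $T$ such that, with probability at least $1-1/n_k$, the site $X_T$ is a $(k+1,s)$-site, $T\ge R_k$, and*
$$|X_n-X_0-svne_1|\le3n/k+23h_{k+1}\qquad\text{for all }n\le T.\tag{16}$$

PROOF. By Lemma 4, each of the levels $k$ and $k+1$ uses a single template in $B(R_{k+1})$. So (7) and (8) apply there.

The upper lane of a road has the direction in which the road climbs, and roads of consecutive levels climb in opposite directions. These facts, and the form of our estimates, are preserved by reflection of the first or the last coordinate. It is therefore enough to treat $s=1$ and $k$ even.

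Write $h=h_k$, $w=w_k$, $w'=w_{k+1}$ and $y_i=X_{ih}$. Let $F$ be the height of the starting road; the walk starts on its upper lane. Let $G_-<G$ be the heights of the consecutive roads of level $k+1$ between which $y_0$ lies. By Lemma 4, both are at vertical distance more than $R_k$ from $y_0$. Our target is the lower lane of the road $G$, which has direction 1. Define
$$u(x)=x_d-F(\bar x)-w,\qquad u'(x)=x_d-G(\bar x)+w',$$
$$D(x)=G(\bar x)-2w'-F(\bar x)-w.$$
Thus $u$ and $u'$ are the heights above the two lane centers, and $D$ is the gap from the first center to the lower edge of the road $G$. We have $u'=u-D-w'$, $D(y_0)\le2L_{k+1}$ and $u'(y_0)<-3h$.

Let $l^*=\lceil6L_{k+1}/v\rceil$. Up to time $l^*h$, the walk stays in $B(R_{k+1}/2)$. Call the block from $y_i$ to $y_{i+1}$ *good* if $y_i$ is $k$-covered and the event of Lemma 8 occurs. We stop at the first index $l$ at which $u'(y_l)\ge-3h$, or the preceding block was not good, or $l=l^*$. Set $T=lh$ for this index.

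We show by induction that, as long as all blocks have been good,
$$|\bar y_{i+1}-\bar y_i-vh\bar e_1|\le3h/k\quad\text{for all }i<l,\tag{17}$$
$$u(y_l)\ge-6h,\tag{18}$$
$$u(y_l)\le6h\quad\text{or}\quad\min_{i\le l}D(y_i)\le10h,\tag{19}$$
and that $y_l$ is $k$-covered unless we stop at $l$. Statements (17)–(19) are clear for $l=0$. Assume them for $l$. By (7) and (17), for $G_*\in\{G,G_-\}$ and $i\le l$,
$$(G_*-F)(\bar y_l)\le(G_*-F)(\bar y_i)+2M+2-(l-i)v/2.\tag{20}$$

Suppose that we do not stop at $l$, and set $V=B(y_l,2h)$. By (9), $V$ contains $x^k$ and $x^{k+1}$ for all $x\in B(y_l,h)$. By (7), each of $F$, $G$ and $G_-$ differs on $V$ from its value at $\bar y_l$ by at most $M+4$. So $u$ and $u'$ differ from their values at $y_l$ by less than $3h$, and $D$ by less than $h$. In particular,
$$u>-9h\quad\text{and}\quad u'<0\qquad\text{on }V.$$

By (20), $F-G_->R_k/2$ on $V$. Hence $V$ lies above the road $G_-$ and below the center of the target lane. It follows that a site of $V$ is in $\Gamma_{k+1}$ exactly when $u\ge D$ there, and that $\xi_{k+1}=(1,1)$ at such sites. There are two cases.

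*Case 1: $D(y_i)>10h$ for all $i\le l$.* Then $|u(y_l)|\le6h$, and $|u|<9h<D$ on $V$. So (B) holds throughout $B(y_l,h)$, and all signals have first coordinate 1. If $|u(y_l)|>3h$, they all have second coordinate $-\operatorname{sgn}u(y_l)$.

A block changes $u$ by less than $3h$. If the block is good and $|u(y_l)|>3h$, the change is toward 0, because $h^{2/3}>M+4$. Thus a good block satisfies (17) and gives $|u(y_{l+1})|\le6h$.

*Case 2: $D(y_i)\le10h$ for some $i\le l$.* By (20), $D(y_l)\le11h$, and so $D<12h$ on $V$. Let $x\in B(y_l,h)$. If $x^{k+1}\in\Gamma_{k+1}$, then (A) holds with signal $(1,1)$. Otherwise $u(x^{k+1})<12h$. Since $|x^k-x^{k+1}|\le2n_{k+1}$, this gives
$$-9h<u(x^k)<13h.$$
As $w=20h$, (B) holds, and the signal again has first coordinate 1.

If $u(y_l)<-3h$, then $u<0$ on $V$ and all signals equal $(1,1)$, so a good block increases $u$. If $u(y_l)\ge-3h$, then $u(y_{l+1})\ge-6h$ in any event. Hence a good block preserves (17) and (18), and (19) persists. This completes the induction.

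By Lemma 8 and the Markov property, all blocks before $T$ are good with probability at least $1-l^*e^{-n_k}\ge1-1/n_k$. Work on this event. If the index $l^*$ is reached, then (18) and (20) give $u'(y_{l^*})>0$. So in all cases $u'(X_T)\ge-3h$. One block earlier we had $u'<-3h$, and therefore
$$-3h\le u'(X_T)<0.$$
Thus $X_T$ is a $(k+1,1)$-site. It lies outside $B(2R_k)$ by Lemma 4, and so $T\ge R_k$.

For the first $d-1$ coordinates, (16) follows from (17). For the last one, (18)–(20) and $u'<0$ give $-6h\le u(y_i)\le w'+11h$ for $ih\le T$. By (7),
$$|(y_i-y_0)\cdot e_d|\le22h_{k+1}+2i.$$
Within a block the walk moves at most $h$, and (16) follows. □

PROOF OF THEOREM 1. The environment (11) is a factor of an i.i.d. field by construction, and $|2d\,\omega(x,x+e)-1|\le\varepsilon$. It is $(m,K)$-independent by Lemma A.1.

To prove (2), fix $s=\pm1$, take $k_0$ large, and start the walk at a $(k_0,s)$-site. Apply Proposition 9 successively for $k=k_0,k_0+1,\dots$, using the strong Markov property. All stages succeed with probability at least $1-\sum_{k\ge k_0}1/n_k>0$.

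On this event, let $S_k$ be the time at which stage $k$ begins. For $k>k_0$ and $S_k\le n\le S_{k+1}$, summing (16) gives
$$|X_n-X_0-svne_1|\le\sum_{j=k_0}^k\frac3j\big((S_{j+1}\wedge n)-S_j\big)+46h_{k+1}.$$
The sum is $o(n)$, since $3/j\to0$. The last term is also $o(n)$, since $n\ge R_{k-1}\ge h_{k+1}^2$. Hence $X_n/n\to sve_1$.

By ellipticity, the walk from the origin reaches the chosen starting site with positive probability. This proves (2). □

**7. Open problems.** A gap remains between Theorem 1 and the finite range of dependence assumed in [11].

OPEN PROBLEM 1. Does (1) hold for every stationary, uniformly elliptic environment in which boxes of side $n$ at distance greater than $Cn$ are independent, for some constant $C$?

Our definition of $\omega(0)$ inspects infinitely many levels. This suggests a second possible sufficient condition.

OPEN PROBLEM 2. Does (1) hold for uniformly elliptic environments that are finitary factors of i.i.d. fields?

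## APPENDIX

We verify here the independence properties used in the proof of Theorem 1.

LEMMA A.1. *The environment* (11) *is $(m,K)$-independent, with $K=(2M)^{a+t+4}$.*

PROOF. The fields $\zeta_k$ are independent, and $\omega(x,\cdot)$ is a function of $(\zeta_k(x))_{k>a}$. So it suffices to show that each $\zeta_k$ is $(m,K)$-independent. Part (i) of Definition 1 follows from (10) with $i=0$.

For part (ii), fix $k$. For $1\le i\le k-a$ and a field $\eta:\mathbb Z^d\to\Sigma$, let $\Phi_i(\eta)$ be the field on $\mathbb Z^d$ obtained by running the descending construction of Section 4 from the symbols $\eta|_{Z_{k,i}}$.

The ancestor $z\in Z_{k,j}$ of $x$ lies in $B(x,2n_j)$, and the children of $z$ are determined by the nets in $B(z,2n_j)$. Hence $\Phi_i(\eta)(x)$ is determined by the restrictions to $B(x,4n_i)$ of $\eta$ and of $Z_{k,j}$ and $U_{k,j}$, $j\le i$. If $\eta$ is $q$-dependent and independent of the nets and uniform variables, Lemma 5 shows that
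$$\Phi_i(\eta)\text{ is }(q+n_i^{9d}+8n_i)\text{-dependent}.\tag{A.1}$$

Let $A_1,\dots,A_m$ have diameter at most $n$ and pairwise distances greater than $n^K$. Choose $i\ge1$ with $n_{i-1}\le n\le n_i$. Since $9d\le2M$,
$$n^K\ge n_{i+a+t+3}\ge2n_{i+a+t+2}+n_i^{9d}+8n_i.\tag{A.2}$$

Suppose first that $i>k-a$. We have $\zeta_k=\Phi_{k-a}(\xi_k)$, and $\xi_k$ has range of dependence at most
$$2L_{k+2}=2n_{k+t+3}\le2n_{i+a+t+2}.$$
By (A.1) and (A.2), $\zeta_k$ is $n^K$-dependent. Its restrictions to $A_1,\dots,A_m$ are therefore independent.

Suppose now that $i\le k-a$. The ancestors in $Z_{k,i}$ of the sites of $A_l$ form a set of diameter at most $5n_i$. Such a set is covered by $5^d$ cubes of diameter $n_i$, each containing at most one point of the net. So $A=A_1\cup\dots\cup A_m$ has at most $5^dm=M$ ancestors in $Z_{k,i}$.

By (10), given the nets, the symbols of these ancestors are i.i.d. with law $\mu_{\delta_{k,i}}$. This remains true if we also condition on the variables $U_{k,j}$, $j\le i$, which are not used in the definition of $\tau_{k,i}$. Consequently, $\zeta_k|_A$ has the same law as $\Phi_i(\eta)|_A$, where $\eta$ is an independent i.i.d. field with marginal $\mu_{\delta_{k,i}}$. By (A.1) with $q=0$ and by (A.2), the restrictions to $A_1,\dots,A_m$ are again independent. □

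## REFERENCES

[1] BENJAMINI, I., GUREL-GUREVICH, O. and PELED, R. (2012). On $k$-wise independent distributions and Boolean functions. arXiv:1201.3261.

[2] BRAMSON, M., ZEITOUNI, O. and ZERNER, M. P. W. (2006). Shortest spanning trees and a counterexample for random walks in random environments. *Ann. Probab.* **34** 821–856.

[3] GOLDBERG, A. V., PLOTKIN, S. A. and SHANNON, G. E. (1988). Parallel symmetry-breaking in sparse graphs. *SIAM J. Discrete Math.* **1** 434–446.

[4] HÄGGSTRÖM, O. and MESTER, P. (2009). Some two-dimensional finite energy percolation processes. *Electron. Commun. Probab.* **14** 42–54.

[5] HEIL, H. (2012). A stationary, mixing and perturbative counterexample to the 0–1-law for random walk in random environment in two dimensions. arXiv:1203.3121.

[6] HOLROYD, A. E. (2017). One-dependent coloring by finitary factors. *Ann. Inst. H. Poincaré Probab. Statist.* **53** 753–765.

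[7] HOLROYD, A. E. and LIGGETT, T. M. (2016). Finitely dependent coloring. *Forum Math. Pi* **4** e9.

[8] HOLROYD, A. E., SCHRAMM, O. and WILSON, D. B. (2017). Finitary coloring. *Ann. Probab.* **45** 2867–2898.

[9] KALIKOW, S. A. (1981). Generalized random walk in a random environment. *Ann. Probab.* **9** 753–768.

[10] OPENAI (2026). A directional zero–one law under strict ellipticity. Preprint, github.com/openai/math.

[11] OPENAI (2026). A directional zero–one law for finite-range-dependent random environments. Preprint, github.com/openai/math.

[12] ZERNER, M. P. W. (2007). The zero-one law for planar random walks in i.i.d. random environments revisited. *Electron. Commun. Probab.* **12** 326–335.

[13] ZERNER, M. P. W. and MERKL, F. (2001). A zero-one law for planar random walks in random environment. *Ann. Probab.* **29** 1716–1732.
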